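\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\e}{\varepsilon}\newcommand{\la}{\lambda}
\newcommand{\Cc}{\mathcal C}\newcommand{\Dc}{\mathcal D}\newcommand{\Ec}{\mathcal E}
\newcommand{\Hc}{\mathcal H}\newcommand{\Ic}{\mathcal I}\newcommand{\Kc}{\mathcal K}
\newcommand{\Nc}{\mathcal N}\newcommand{\Yc}{\mathcal Y}\newcommand{\Zc}{\mathcal Z}
\newcommand{\nr}[1]{\left\Vert#1\right\Vert}
\newcommand{\jp}[1]{\left\langle#1\right\rangle}
\newcommand{\divg}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

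\title{Local energy decay for the wave equation with an arbitrary damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the damped wave equation on $\R^d$, $d\geq2$, with a bounded non-negative absorption index about which nothing is assumed at infinity. We prove that the integral of the local energy over $[0,T]$ is $O(T^{1/3})$, and $O(T^{1/(\beta+3)})$ if the index is of class $C^\beta$. These exponents are optimal, the first one already for continuous periodic dampings. The loss disappears, up to a logarithm if $d=2$, for doubling dampings and for twice differentiable periodic dampings without geometric control. The results extend to compactly supported perturbations of the metric whose bounded trajectories meet the damping.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

A wave in Euclidean space leaves every bounded region, and a damping can only remove energy. It is tempting to conclude that adding a damping never harms the local energy decay. However, a damping also reflects waves, and if it extends to infinity the reflections may add up. The known decay results rule this out by prescribing the behavior of the damping at infinity. In this paper we make no such assumption. We show that the local energy always decays in time average, and we find the best rate that holds in each class of regularity.

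\subsection{The damped wave equation with an arbitrary absorption index}

Let $d\geq2$. We study the problem
\begin{equation}\label{wave}
\begin{cases}
\partial_t^2u+Pu+a(x)\partial_tu=0&\text{on }\R_+\times\R^d,\\
(u,\partial_tu)|_{t=0}=U_0,
\end{cases}
\end{equation}
where $U_0\in\Hc=H^1(\R^d)\times L^2(\R^d)$ and
\[
P=-\frac1{w(x)}\divg G(x)\nabla .
\]
The real symmetric matrix $G$ and the function $w$ are smooth and positive, with $G=\mathrm{Id}$ and $w=1$ outside a compact set. The main case is $P=-\Delta$.

The absorption index $a$ is always measurable, bounded and non-negative. We set $\Cc^0=L^\infty(\R^d)$. For $\beta=n+\sigma$ with $n\in\N$ and $\sigma\in(0,1]$, we denote by $\Cc^\beta$ the space of $C^n$ functions whose derivatives of order at most $n$ are bounded and whose derivatives of order $n$ are uniformly $\sigma$-H\"older continuous.

The energy $E(t)=\int(w|\partial_tu|^2+G\nabla u\cdot\nabla\bar u)\,dx$ satisfies
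\begin{equation}\label{dissipation}
E(t)+2\int_0^t\!\!\int_{\R^d}aw|\partial_tu|^2\,dx\,ds=E(0).
\end{equation}
With $B(\rho)$ the ball of radius $\rho$ centered at the origin, we set
\[
E_\rho(t)=\int_{B(\rho)}\big(|\partial_tu|^2+|\nabla u|^2\big)\,dx,
\qquad
\Kc_\rho(T)=\sup_{\nr{U_0}_\Hc\leq1}\int_0^TE_\rho(t)\,dt .
\]
Thus $\Kc_\rho(T)$ measures how long a wave can stay in $B(\rho)$ before time $T$. It is $O(T)$ by \eqref{dissipation}, and local energy decay means that it is much smaller. Some averaging in time is necessary, since the data are not localized and a wave coming from far away can focus at any given time.

\subsection{The role of the damping at infinity}

For the free wave equation $\Kc_\rho$ is bounded. This is the integrated local energy decay, which goes back to Morawetz \cite{Mor68}; see also \cite{AH76,MT12}. For damped waves, two situations have been studied.

In the first one the damping is compactly supported or of short range. The wave is then free at infinity, and the local energy decays if the bounded classical trajectories meet the damping region. We refer to \cite{AK02,BR14,Roy18} for the rates of decay and to \cite{Kof23,AT26} for integrated estimates.

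In the second one the damping is effective at infinity, and the total energy decays. For dampings bounded below by a slowly decaying or growing function, see for instance \cite{TY09,SW16,AGRS26}. Joly and Royer \cite{JR18} consider an asymptotically periodic damping, which may vanish. Under the geometric control condition, which deals with the high frequencies \cite{BJ16}, they prove that the wave behaves like a solution of a heat equation, and they deduce the sharp local energy decay. In particular $\Kc_\rho$ is bounded in the periodic case. Without geometric control, a periodic damping gives polynomial decay at high frequencies, with loss of regularity \cite{Wun17}. Diffusion phenomena in an abstract setting are studied in \cite{KLT26}.

As pointed out in \cite{JR18}, the natural condition for the local energy is weaker than geometric control: a trajectory should either meet the damping or escape. For $P=-\Delta$ this is no restriction at all on $a$. The question is then what can be proved under this condition alone, for a damping which is neither small nor effective at infinity and has no particular structure there.

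\subsection{Local energy decay in the Euclidean setting}

Our main result is the following.

\begin{theorem}[Local energy decay for an arbitrary damping]\label{th-main}
Let $P=-\Delta$, $\beta\geq0$ and $\rho>0$. For every non-negative $a\in\Cc^\beta$ and all $T\geq1$ we have
\[
\Kc_\rho(T)\leq C\,T^{\frac1{\beta+3}} .
\]
The constant $C$ depends only on $d$, $\beta$, $\rho$ and an upper bound for $\nr a_{\Cc^\beta}$.
\end{theorem}

Hence the mean of the local energy over $[0,T]$ is $O(T^{-2/3})$ for every bounded damping. It is $O(T^{-1+\eta})$ for all $\eta>0$ if $a$ is smooth with bounded derivatives. There is no loss of regularity, and the estimate applies for instance to quasi-periodic or random dampings, or to dampings supported in a half-space or a cone.

For large classes of dampings there is no power loss. We set
\[
\ell(T)=1\quad\text{if }d\geq3,\qquad\ell(T)=\log(2+T)\quad\text{if }d=2 .
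\]

\begin{theorem}[Estimate without loss]\label{th-lossless}
Let $P=-\Delta$ and $\rho>0$. Assume that $a$ satisfies one of the following conditions.
\begin{enumerate}[(i)]
\item There exists $C_0$ such that $\nr a_{L^\infty(3Q)}\leq C_0|Q|^{-1}\int_Qa$ for every cube $Q$ of side at most $1$, where $3Q$ is the concentric cube three times as large.
\item We have $a\in\Cc^2$, and $a$ is bounded below by a positive constant on a non-empty $\Z^d$-periodic open set.
\end{enumerate}
Then $\Kc_\rho(T)\leq C\ell(T)$ for all $T\geq1$.
\end{theorem}

Condition (i) holds as soon as $a(x)\leq Ca(y)$ for $|x-y|\leq1$. This covers every measurable function comparable to $\jp x^{-s}$ with $s\geq0$, where $\jp x=(1+|x|^2)^{1/2}$. Condition (ii) covers all non-zero periodic dampings in $\Cc^2$, without geometric control.

The proofs start from the Morawetz identity, in which the damping produces a term $\iint a\,\partial_tu\,X\cdot\nabla\bar u$ with $X$ a bounded vector field. This term has no sign, and \eqref{dissipation} says nothing about $a|\nabla u|^2$. The Cauchy--Schwarz inequality bounds it by $T^{1/2}$. To do better we fix the time frequency. Then $\partial_tu$ is proportional to $u$, and $u$ can be much smaller than its gradient only on a thin set. Proposition \ref{prop-key} turns this observation into a sharp inequality. The use of multipliers adapted to the wavelength is classical, see \cite{MT12}.

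\subsection{Optimality}

The loss in Theorem \ref{th-main} is really there. A damping can slow down the escape of the energy much more than it absorbs this energy.

\begin{theorem}[Optimality of the exponents]\label{th-optimal}
Let $P=-\Delta$ and $\rho\geq\sqrt d$.
\begin{enumerate}[(i)]
\item For every $\beta\geq0$ there is a non-negative $a\in\Cc^\beta$, which goes to $0$ at infinity, such that
\begin{equation}\label{limsup}
\limsup_{T\to\infty}\frac{\log\Kc_\rho(T)}{\log T}=\frac1{\beta+3}.
\end{equation}
There is also a smooth $a\geq0$ with bounded derivatives for which $\Kc_\rho$ is unbounded.
\item There is a $\Z^d$-periodic $a$, with $0\leq a\leq1$, such that $\limsup T^{-1/3}\Kc_\rho(T)>0$. There is a continuous periodic $a\geq0$ for which \eqref{limsup} holds with $\beta=0$. For every $\beta<1$ there is a periodic $a\geq0$ in $\Cc^\beta$ for which $\Kc_\rho$ is unbounded.
\end{enumerate}
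\end{theorem}

In particular, for the continuous periodic dampings of \cite{JR18}, the integrability of the local energy can fail when geometric control is replaced by the non-trapping condition.

The examples consist of thin layers placed on the nodal surfaces of a standing wave. Together the layers form a good mirror, while each of them hardly sees the wave. In X-ray diffraction this is known as the Borrmann effect \cite{Bor41}. The exponent $\frac{\beta+2}{\beta+3}$ of our averaged decay also appears in a different problem, the global decay on the torus for a damping which vanishes to order $\beta$ at the boundary of a strip; see the appendix by Nonnenmacher in \cite{AL14}, and \cite{Sta17,Kle19,DK20}.

\subsection{Perturbation of the Euclidean setting}

Let $p(x,\xi)=G(x)\xi\cdot\xi/w(x)$. Let $\omega$ be the union of the open sets on which $a$ is essentially bounded below by a positive constant. If $a$ is continuous, this is the set $\{a>0\}$. We consider the following condition:
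\begin{equation}\label{GC}
\text{every Hamiltonian trajectory in $p^{-1}(1)$ which is bounded for $t\in\R$ passes over }\omega .
\end{equation}

\begin{theorem}[Local energy decay in the general setting]\label{th-perturbed}
Assume that $a$ is not almost everywhere zero and that \eqref{GC} holds. Then the estimates of Theorems \ref{th-main} and \ref{th-lossless} hold for the operator $P$, under the same assumptions on $a$, with constants which may depend on $P$ and $a$.
\end{theorem}

For continuous $a$ the condition \eqref{GC} is necessary. Indeed, if $a$ vanishes along a bounded trajectory, the usual high frequency solutions concentrated on this trajectory \cite{Ral69} give $\Kc_\rho(T)\geq cT$ for $\rho$ large. So the condition put forward in \cite{JR18} characterizes the averaged decay of the local energy, whatever the damping at infinity.

Our results are integrated estimates only: we give neither pointwise rates nor asymptotic profiles. We do not determine the exact regularity, between $\Cc^1$ and $\Cc^2$, needed for the boundedness of $\Kc_\rho$ in the periodic case, and we do not claim that the logarithm in dimension two is necessary.

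\subsection{Organisation of the paper}

Section \ref{sec-stat} introduces the stationary problem and collects some tools. The term produced by the damping is estimated in Section \ref{sec-damping}. We prove Theorems \ref{th-main} and \ref{th-lossless} in Section \ref{sec-euclid} and Theorem \ref{th-perturbed} in Section \ref{sec-perturbed}. The examples are constructed in Section \ref{sec-optimal}.

We write $\nr\cdot$ and $\jp{\cdot,\cdot}$ for the norm and the inner product of $L^2(\R^d)$, and $\nr\cdot_\Omega$ for the norm of $L^2(\Omega)$.

\section{The stationary problem}\label{sec-stat}

In Sections \ref{sec-stat} to \ref{sec-perturbed} we fix $U_0$ with $\nr{U_0}_\Hc=1$ and we set $\e=1/T$. Since $\Kc_\rho(T)=O(T)$, we may assume that $\e$ is small. Increasing $\rho$, we may also assume that $\rho\geq2$ and that $P=-\Delta$ outside $B(\rho/2)$. The constants do not depend on $U_0$, $\e$ or the frequency $\la$.

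Let $\varphi\in C^\infty(\R)$ be equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Then $\varphi u$ solves the damped wave equation on $\R\times\R^d$ with the source
\[
F=2\varphi'\partial_tu+(\varphi''+a\varphi')u ,
\]
which is bounded in $L^2(\R^d)$ and vanishes for $t\notin[0,1]$. By \eqref{dissipation} we have $\nr{u(t)}\lesssim1+t$. So for $\la\in\R$ and $z=\la+i\e$ we can define
\[
v=\int_\R e^{itz}\varphi(t)u(t)\,dt,\qquad f=\int_\R e^{itz}F(t)\,dt .
\]
We omit the dependence on $\la$. We have $v\in H^2(\R^d)$ and
\begin{equation}\label{stat}
(P-\la^2)v=g,\qquad\text{where}\quad g=f+izav+(z^2-\la^2)v .
\end{equation}
We set
\begin{gather*}
e_R=\int_{B(R)}\big(|\nabla v|^2+|z|^2|v|^2\big)\,dx,\qquad\Ec=\nr{\nabla v}^2+|z|^2\nr v^2,\\
\Dc=|z|^2\nr{\sqrt a\,v}^2+\nr f^2+\e\Ec,\qquad\Ic=|z|\int a|v||\nabla v|\,dx .
\end{gather*}
The Plancherel equality in time and \eqref{dissipation} give
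\begin{equation}\label{planch}
\int_\R\Dc\,d\la\lesssim1,\qquad\int_0^TE_\rho(t)\,dt\lesssim1+\int_\R e_\rho\,d\la .
\end{equation}
Since $|z^2-\la^2|\leq2\e|z|$, we also have
\begin{equation}\label{g}
\nr g^2\lesssim\Dc .
\end{equation}

\subsection{Multipliers}

Let $M=X\cdot\nabla+q$, where the vector field $X$ and the function $q$ are real and smooth, and bounded with their derivatives. Unless $P=-\Delta$, we assume that $X=0$ on $B(\rho/2)$. Integrating by parts in \eqref{stat}, we obtain
\begin{equation}\label{mult}
\begin{aligned}
\Re\jp{wg,Mv}={}&\Re\sum_{j,k}\int\partial_jX_k\,\partial_jv\,\partial_k\bar v-\frac12\int\divg(G\nabla q)\,|v|^2\\
&+\int\Big(q-\frac12\divg X\Big)\big(G\nabla v\cdot\nabla\bar v-\la^2w|v|^2\big).
\end{aligned}
\end{equation}
If $|X|\lesssim1$ and $|q|\lesssim|\la|$, the expression of $g$ shows that
\begin{equation}\label{g-f}
|\jp{w(g-f),Mv}|\lesssim\Ic+\Dc .
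\end{equation}

The contribution of $f$ will be estimated only after integration in $\la$. Let $\psi\in C^\infty(\R,[0,1])$ be even, non-decreasing on $\R_+$, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. We set $\psi_0=\psi$ and, for $j\geq1$,
\[
\psi_j(\la)=\psi(2^j\la)-\psi(2^{j-1}\la).
\]
This function is non-negative and supported in $\{2^{-j-1}\leq|\la|\leq2^{-j+1}\}$.

\begin{lemma}\label{lem-source}
Let $j\in\N$ and let $\Psi$ be either $\psi(2^j\cdot)$ or $\psi_j$. If $M$ does not depend on $\la$, then
\[
\Big|\int_\R\Psi(\la)\jp{wf,Mv}\,d\la\Big|\lesssim\nr X_\infty+2^j\nr q_\infty .
\]
\end{lemma}

\begin{proof}
It is enough to consider $\Psi=\psi(2^j\cdot)$. Let $U=e^{-\e t}\varphi u$. Both $\nabla U$ and $\partial_tU$ are bounded in $L^2(\R^d)$, uniformly in $t$ and $\e$. The multiplier $\Psi(D_t)$ is the convolution with a measure of bounded mass. Since $\psi(\la)/\la$ belongs to $H^1(\R)$, the function $\Psi(\la)/\la$ is the Fourier transform of a function whose $L^1$ norm is $O(2^j)$. Therefore
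\[
\nr{\nabla\Psi(D_t)U(t)}\lesssim1,\qquad\nr{\Psi(D_t)U(t)}\lesssim2^j .
\]
By the Plancherel equality, the integral in the statement is $2\pi\int_0^1\jp{we^{-\e t}F,M\Psi(D_t)U}dt$, and the estimate follows.
\end{proof}

\subsection{Two elliptic estimates}

The first estimate says that a wave of long wavelength has little energy in a fixed ball.

\begin{lemma}\label{lem-low}
For $R\geq4\rho$ we have
\[
e_\rho\lesssim\ell(R)\big((R^{-2}+|z|^2)e_R+\Dc\big).
\]
\end{lemma}

\begin{proof}
By \eqref{stat} and \eqref{g} we have $\nr{Pv}_{B(R)}^2\lesssim|z|^2e_R+\Dc$. So it is enough to prove that
\begin{align}
\nr v_{B(\rho)}^2&\lesssim R^{-2}\nr v_{B(R)}^2+\ell(R)\nr{\nabla v}_{B(R)}^2,\label{ell1}\\
\nr{\nabla v}_{B(\rho)}^2&\lesssim R^{-2}\nr{\nabla v}_{B(R)}^2+\ell(R)\nr{Pv}_{B(R)}^2.\label{ell2}
\end{align}
Let $m(r)$ be the mean of $v$ on the sphere of radius $r$. For $r\in[R/2,R]$, the Cauchy--Schwarz inequality gives
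\[
|m(\rho)-m(r)|^2\lesssim\Big(\int_\rho^Rs^{1-d}ds\Big)\nr{\nabla v}_{B(R)}^2\lesssim\ell(R)\nr{\nabla v}_{B(R)}^2 .
\]
Averaging in $r$ and using the Poincar\'e inequality in $B(\rho)$, we get \eqref{ell1}.

For \eqref{ell2}, let $Y=1_{B(\rho)}\nabla v$. By the Lax--Milgram theorem there is $h$ with $\nr{\nabla h}\lesssim\nr Y$ and $\divg G\nabla h=\divg Y$. For $|x|>\rho$ this function is harmonic, with finite energy and zero flux. After subtracting a constant, its expansion in spherical harmonics only contains decaying terms of degree at least one. Hence
\[
|h|+|x||\nabla h|\lesssim|x|^{1-d}\nr Y\quad\text{for }|x|\geq2\rho .
\]
With the Poincar\'e inequality in $B(2\rho)$, this gives $\nr h_{B(R)}^2\lesssim\ell(R)\nr Y^2$. Let $\chi\in C_0^\infty(B(R))$ be equal to $1$ on $B(R/2)$, with $|\nabla\chi|\lesssim R^{-1}$, and let $v_R$ be the mean of $v$ on $B(R)$. Testing the equation of $h$ against $\chi(v-v_R)$ yields
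\[
\nr Y^2=\int\chi h\,w\overline{Pv}-\int h\nabla\chi\cdot\nabla\bar v+\int\overline{(v-v_R)}\,\nabla\chi\cdot\nabla h .
\]
The first term is $O(\ell(R)^{1/2}\nr Y\nr{Pv}_{B(R)})$, and the other two are $O(R^{-d/2}\nr Y\nr{\nabla v}_{B(R)})$. This proves \eqref{ell2}.
\end{proof}

\begin{lemma}\label{lem-ucp}
Let $\Omega\Subset\Omega'$ be two balls or two cubes, and let $\eta,\sigma,\la_1>0$. There exists $C$ such that, for $|\la|\leq\la_1$, $\phi\in H^2(\Omega')$ and any measurable $b:\Omega\to[0,1]$ with $\int_\Omega b\geq\sigma$,
\[
\nr\phi_{H^1(\Omega)}^2\leq C\int_\Omega b|\phi|^2+C\nr{(P-\la^2)\phi}_{\Omega'}^2+\eta\nr\phi_{\Omega'}^2 .
\]
\end{lemma}

\begin{proof}
Otherwise there are $\la_n$, $b_n$ and $\phi_n$ with $\nr{\phi_n}_{H^1(\Omega)}=1$ and $\nr{\phi_n}_{\Omega'}^2\leq1/\eta$, for which $\int b_n|\phi_n|^2$ and $\nr{(P-\la_n^2)\phi_n}_{\Omega'}$ go to $0$. By interior regularity, along a subsequence $\phi_n$ converges in $H^1(\Omega)$ to a non-zero solution $\phi$ of $(P-\la^2)\phi=0$, and $b_n$ converges weakly to some $b\geq0$ with $\int b\geq\sigma$. Then $\int b|\phi|^2=0$. But $\phi$ is smooth and has no zero of infinite order \cite{Aro57}, so its zero set has measure zero. This is a contradiction.
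\end{proof}

\section{The contribution of the damping}\label{sec-damping}

The purpose of this section is to bound $\Ic$ in terms of $\Dc$. We first show that a function is much smaller than its gradient only on a set which carries a small part of this gradient.

\begin{lemma}\label{lem-weak}
For $\phi\in H^2(\R^d)$ and $r>0$ we have
\[
\int_{\{|\phi|<r|\nabla\phi|\}}|\nabla\phi|^2\,dx\leq C_d\,r\nr{\nabla\phi}\nr{\Delta\phi}.
\]
\end{lemma}

\begin{proof}
We begin with a real function $h\in H^2(\R)$. Let $\Phi(x,y)=y^2\arctan(x/y)$, extended by $0$ for $y=0$. This is a $C^1$ function on $\R^2$, with
\[
\partial_x\Phi=\frac{y^3}{x^2+y^2},\qquad|\partial_y\Phi|\leq4|y| .
\]
The derivative of $\Phi(h,rh')$ has zero integral, so
\[
\int_\R\frac{r^3h'^4}{h^2+r^2h'^2}\leq4r^2\int_\R|h'h''| .
\]
Where $|h|\leq r|h'|$, the integrand on the left is at least $rh'^2/2$. Hence
\begin{equation}\label{weak1}
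\int_{\{|h|\leq r|h'|\}}h'^2\leq8r\int_\R|h'h''| .
\end{equation}
Now consider a point of $\R^d$ where $|\phi|<r|\nabla\phi|$. For some $j$ and some $h\in\{\Re\phi,\Im\phi\}$ we have $|\nabla\phi|^2\leq2d|\partial_jh|^2$, and then $|h|\leq\sqrt{2d}\,r|\partial_jh|$. We apply \eqref{weak1}, with $\sqrt{2d}\,r$ instead of $r$, on the lines parallel to the $j$-th axis, and we sum over $j$ and $h$. Since $\nr{\partial_j^2\phi}\leq\nr{\Delta\phi}$, the lemma follows.
\end{proof}

The next proposition is the main step in the proof of Theorem \ref{th-main}.

\begin{proposition}\label{prop-key}
Let $a\in\Cc^\beta$ be non-negative and let $N\geq2$ be an integer. For $\la\in\R$, $r>0$ with $r|\la|\leq1$, and $\phi\in H^2(\R^d)$, we have
\[
\int a|\phi||\nabla\phi|\lesssim\frac1r\int a|\phi|^2+r^{\beta+2}\nr{\nabla\phi}\nr{\Delta\phi}+\frac{(r\la)^{2N}}r\nr\phi^2+r^3\nr{(\Delta+\la^2)\phi}^2 .
\]
The constant depends only on $d$, $\beta$, $N$ and an upper bound for $\nr a_{\Cc^\beta}$.
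\end{proposition}

\begin{proof}
We tile $\R^d$ by cubes $Q$ of side $r$ and we set $A_Q=\nr a_{L^\infty(Q)}$. We say that $Q$ is small if $A_Q\leq C_1r^\beta$, and large otherwise, where $C_1$ is chosen below. If $\beta=0$ we take $C_1=\nr a_\infty$, and all the cubes are small.

\smallskip\noindent$\bullet$ On a small cube we have
\[
a|\phi||\nabla\phi|\leq r^{-1}a|\phi|^2+C_1r^{\beta+1}|\nabla\phi|^21_{\{|\phi|<r|\nabla\phi|\}} .
\]
By Lemma \ref{lem-weak}, the contribution of these cubes is bounded by the first two terms of the statement.

\smallskip\noindent$\bullet$ Let $\beta=n+\sigma>0$ and let $Q$ be large. Let $\pi$ be the Taylor polynomial of degree $n$ of $a$ at a point of $\overline Q$ where $a=A_Q$. On $Q$ we have $|a-\pi|\leq Cr^\beta$, which is at most $A_Q/8$ if $C_1=8C$. Thus $|\pi|\leq2A_Q$ on $Q$, and then $|\nabla\pi|\lesssim A_Q/r$, by equivalence of the norms on polynomials of degree $n$. It follows that $a\geq A_Q/2$ on a subcube $Q'$ of side $cr$, where $c>0$ depends only on $d$ and $n$.

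For $h\in H^N(Q)$ we have
\begin{equation}\label{BH}
r^2\nr{\nabla h}_Q^2\lesssim\nr h_{Q'}^2+r^{2N}\nr{\nabla^Nh}_Q^2 .
\end{equation}
Indeed, after scaling to $r=1$, this holds for polynomials of degree less than $N$, uniformly in the position of $Q'$, and $h$ is at distance $O(\nr{\nabla^Nh}_Q)$ from such a polynomial in $H^1(Q)$.

We write $\phi=h+k$, where $\hat h=1_{\{|\xi|\leq2/r\}}\hat\phi$, and we set $\gamma=(\Delta+\la^2)\phi$. For $|\xi|\geq2|\la|$ we have $|\xi|^2|\hat\phi|\leq\frac43|\hat\gamma|$. Since $2/r\geq2|\la|$, we get
\[
\nr k+r\nr{\nabla k}\lesssim r^2\nr\gamma,\qquad r^N\nr{\nabla^Nh}\lesssim(r|\la|)^N\nr\phi+r^2\nr\gamma .
\]
We multiply \eqref{BH} by $A_Q\leq\nr a_\infty$, we use that $A_Q\leq2a$ on $Q'$, and we sum over the large cubes. This gives
\[
r^2\sum_{Q\text{ large}}\int_Qa|\nabla\phi|^2\lesssim\int a|\phi|^2+(r\la)^{2N}\nr\phi^2+r^4\nr\gamma^2 .
\]
We conclude with the inequality $|\phi||\nabla\phi|\leq r^{-1}|\phi|^2+r|\nabla\phi|^2$.
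\end{proof}

Under the assumptions of Theorem \ref{th-lossless} we have a stronger inequality. In the first case it is a relative of the Bernstein inequalities for doubling weights of \cite{MaT00}.

\begin{proposition}\label{prop-bernstein}
Assume that $a$ satisfies (i) or (ii) of Theorem \ref{th-lossless}. Then for $\la\in\R$ and $\phi\in H^2(\R^d)$ we have
\[
\int a|\nabla\phi|^2\lesssim(1+\la^2)\int a|\phi|^2+\nr{(\Delta+\la^2)\phi}^2 .
\]
\end{proposition}

\begin{proof}
Let $\gamma=(\Delta+\la^2)\phi$. In case (i) we tile $\R^d$ by cubes of side $r=(1+\la^2)^{-1/2}$, and we define $A_Q$ as above. If $A_Q\neq0$, we apply Lemma \ref{lem-ucp} to $-\Delta$ and $b=a/A_Q$, after rescaling $Q$ to a unit cube. We obtain
\[
A_Q\int_Q\big(|\phi|^2+r^2|\nabla\phi|^2\big)\leq C_\eta\int_Qa|\phi|^2+C_\eta A_Qr^4\nr\gamma_{3Q}^2+\eta A_Q\nr\phi_{3Q}^2 .
\]
By (i) we have $A_Q\leq C_0A_{\tilde Q}$ for adjacent cubes $Q$ and $\tilde Q$. So if $\eta=(2\cdot3^dC_0)^{-1}$, the last term is absorbed after summation over $Q$. This gives the estimate.

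In case (ii) we use Theorem 2 of \cite{Wun17}: if $\Omega$ is a non-empty periodic open set, then $\nr\phi\leq C(\nr\gamma+\nr\phi_\Omega)$ with $C$ independent of $\la$. Hence $\nr\phi^2\lesssim\nr\gamma^2+\int a|\phi|^2$. The conclusion follows from the identity
\[
\int a|\nabla\phi|^2=\la^2\int a|\phi|^2+\frac12\int(\Delta a)|\phi|^2-\Re\int a\gamma\bar\phi .\qedhere
\]
\end{proof}

To treat the two theorems together we introduce parameters $\theta$ and $\kappa$. In the setting of Theorem \ref{th-main} we take $\theta=\frac1{\beta+3}$ and $\kappa=\e^{-\theta}$. In the setting of Theorem \ref{th-lossless} we take $\theta=\frac13$ and $\kappa=0$. By \eqref{planch}, in both cases it is enough to prove that
\begin{equation}\label{goal}
\int_\R e_\rho\,d\la\lesssim\ell(T)+\kappa .
\end{equation}
We set
\[
\mu=\min(1,|\la|),\qquad K=\mu^{-1}\big(1+\kappa\mu^{3\theta}\big).
\]
Notice that $|z|\leq\sqrt2|\la|$ when $|\la|\geq\sqrt\e$.

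\begin{corollary}\label{cor-I}
If $P=-\Delta$ and $|\la|\geq\sqrt\e$, then $\Ic\lesssim K\Dc$.
\end{corollary}

\begin{proof}
In the setting of Theorem \ref{th-lossless}, Proposition \ref{prop-bernstein} and \eqref{g} give $\int a|\nabla v|^2\lesssim\mu^{-2}\Dc$. Hence $\Ic\lesssim\mu^{-1}\Dc$.

In the setting of Theorem \ref{th-main} we set $\delta=(\e\mu^\beta)^\theta\leq1$. Then $\delta^{-1}=\kappa\mu^{3\theta-1}\leq K$. Proposition \ref{prop-key}, applied with $r=\delta/|\la|$ and $2N\geq\beta+3$, gives
\begin{equation}\label{four}
\Ic\lesssim\delta^{-1}\Dc+\delta^{\beta+2}|\la|^{-\beta-1}\nr{\nabla v}\nr{\Delta v}+\delta^{2N-1}\Ec+\delta^3\la^{-2}\nr g^2 .
\end{equation}
We have $\Ec\leq\Dc/\e$ and
\[
\nr{\Delta v}\lesssim|\la|\Ec^{1/2}+\Dc^{1/2}\lesssim|\la|(\Dc/\e)^{1/2}.
\]
Since $\delta^{\beta+3}\leq\e|\la|^\beta$ and $\delta^{2N}\leq\e$, the second and third terms of \eqref{four} are $O(\delta^{-1}\Dc)$. Finally $\e\leq\mu^2$, so
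\begin{equation}\label{delta}
\delta^3\leq\mu^{3(\beta+2)/(\beta+3)}\leq\mu^2,
\end{equation}
and the last term is $O(\Dc)$.
\end{proof}

\section{Local energy decay in the Euclidean setting}\label{sec-euclid}

In this section $P=-\Delta$. For $R>0$ we set
\begin{gather*}
X_R(x)=\frac{x/R}{1+\jp{x/R}},\qquad q_R=\frac12\divg X_R,\qquad M_R=X_R\cdot\nabla+q_R,\\
m_R(x)=\jp{x/R}^{-2},\qquad\Nc_R=\frac1R\int m_R\big(|\nabla v|^2+\la^2|v|^2\big).
\end{gather*}
The Jacobian matrix of $X_1$ is
\[
\frac{\mathrm{Id}}{1+\jp x}-\frac{x\otimes x}{\jp x(1+\jp x)^2}\geq\frac{\mathrm{Id}}{(1+\jp x)^2}.
\]
So that of $X_R$ is at least $m_R/(4R)$. Moreover $|X_R|\leq1$, $|q_R|\lesssim R^{-1}$, $|\Delta q_R|\lesssim R^{-3}m_R$ and $|\nabla m_R|\lesssim R^{-1}m_R$.

\begin{proposition}\label{prop-morawetz}
There exist $R_0\geq4\rho$ and $c>0$ such that, for $|\la|\geq\sqrt\e$ and $R|\la|\geq R_0$,
\[
c\,\Nc_R\leq\Re\jp{f,M_Rv}+CK\Dc .
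\]
\end{proposition}

\begin{proof}
We multiply \eqref{stat} by $m_Rw\bar v$ and integrate. If $R|\la|\geq1$, we obtain with \eqref{g}
\begin{equation}\label{lagrange}
\la^2\int m_R|v|^2\lesssim\int m_R|\nabla v|^2+\la^{-2}\Dc .
\end{equation}
On the other hand, \eqref{mult} gives
\[
\frac1{4R}\int m_R|\nabla v|^2\leq\Re\jp{g,M_Rv}+\frac C{R^3}\int m_R|v|^2 .
\]
Combining these two inequalities we get, for some $c>0$,
\[
2c\,\Nc_R\leq\Re\jp{g,M_Rv}+\frac C{(R\la)^2}\Nc_R+\frac C{R\la^2}\Dc .
\]
The second term on the right is at most $c\,\Nc_R$ if $R_0$ is large, and $(R\la^2)^{-1}\leq\mu^{-1}\leq K$. We conclude with \eqref{g-f} and Corollary \ref{cor-I}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th-main} and \ref{th-lossless}]
Let $J$ be the largest integer such that $2^{-J-1}\geq\sqrt\e$. For $0\leq j\leq J$ we set $R_j=2^{j+1}R_0$. On the support of $\psi_j$ we can apply Proposition \ref{prop-morawetz} with $R=R_j$. With Lemma \ref{lem-source}, this gives
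\begin{equation}\label{block}
\int\psi_j\Nc_{R_j}\,d\la\lesssim1+\int\psi_jK\Dc\,d\la .
\end{equation}

\smallskip\noindent$\bullet$ For $j=0$ we have $e_\rho\lesssim\Nc_{R_j}$ and $K\lesssim1+\kappa$. By \eqref{planch}, $\int\psi_0e_\rho\,d\la\lesssim1+\kappa$.

\smallskip\noindent$\bullet$ Let $1\leq j\leq J$. On the support of $\psi_j$, the quantities $\mu$, $|z|$ and $R_j^{-1}$ are comparable to $2^{-j}$, and $e_{R_j}\lesssim R_j\Nc_{R_j}$. So Lemma \ref{lem-low} gives
\begin{equation}\label{gain}
e_\rho\lesssim\ell(R_j)\big(2^{-j}\Nc_{R_j}+\Dc\big).
\end{equation}
With \eqref{block} we deduce that
\[
\int\psi_je_\rho\,d\la\lesssim\ell(R_j)\Big(2^{-j}+\big(1+\kappa2^{-3\theta j}\big)\int\psi_j\Dc\,d\la\Big).
\]
We have $\ell(R_j)\lesssim\min(1+j,\ell(T))$. By \eqref{planch}, the sum over $j$ is $O(\ell(T)+\kappa)$.

\smallskip\noindent$\bullet$ The function $1-\sum_{j\leq J}\psi_j$ is supported in $\{|\la|\leq4\sqrt\e\}$. In this region we apply Lemma \ref{lem-low} with $R=R_0/\sqrt\e$. We obtain $e_\rho\lesssim\ell(T)(\e\Ec+\Dc)\lesssim\ell(T)\Dc$, whose integral is $O(\ell(T))$.

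\smallskip
This proves \eqref{goal}. In the setting of Theorem \ref{th-main}, the constants depend on $a$ only through an upper bound for $\nr a_{\Cc^\beta}$.
\end{proof}

\section{Local energy decay in the perturbed setting}\label{sec-perturbed}

We now prove Theorem \ref{th-perturbed}, that is, \eqref{goal} for the operator $P$. We first adapt Corollary \ref{cor-I}.

\begin{lemma}\label{lem-I-pert}
Let $\eta>0$. If $\e$ is small enough, then for $|\la|\geq\sqrt\e$ and $R\geq\max(\rho,|\la|^{-1})$ we have
\[
\Ic\leq C_\eta(K+R)\Dc+\frac\eta Re_R .
\]
\end{lemma}

\begin{proof}
The part of $\Ic$ coming from $B(R)$ is $O((\Dc e_R)^{1/2})$, which satisfies the required bound. Let $\chi$ be smooth, equal to $0$ on $B(1/2)$ and to $1$ outside $B(1)$, and let $\phi=\chi(\cdot/R)v$. It remains to estimate $|\la|\int a|\phi||\nabla\phi|$. Since $P=-\Delta$ on the support of $\phi$ and $R^{-1}\leq|\la|$, we have $\nr{\nabla\phi}^2+\la^2\nr\phi^2\lesssim\Ec$ and
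\[
\nr{(\Delta+\la^2)\phi}^2\lesssim\Dc+R^{-2}e_R\lesssim\Dc+\la^2\Ec .
\]
So we can repeat the proof of Corollary \ref{cor-I} for $\phi$. In the setting of Theorem \ref{th-lossless}, we get an additional term $O((\Dc e_R)^{1/2})$. In the setting of Theorem \ref{th-main}, only the last term of \eqref{four} is modified. By \eqref{delta}, the additional contribution is bounded by a constant times
\[
\delta^3\la^{-2}R^{-2}e_R\leq\delta^3|\la|^{-1}\frac{e_R}R\leq\delta^{3/2}\frac{e_R}R .
\]
Since $\delta\leq\e^\theta$, the lemma is proved.
\end{proof}

\subsection{Low frequencies}

Let $\chi_0\in C_0^\infty(B(\rho))$ be equal to $1$ on $B(\rho/2)$. We use the multiplier $M=(1-\chi_0)X_R\cdot\nabla+q_R$, with $R=R_j$ and $\la$ in the support of $\psi_j$, $1\leq j\leq J$. On $B(\rho)$ we have
\[
|X_R|+|\nabla X_R|\lesssim R^{-1},\qquad|\nabla q_R|+|\nabla^2q_R|\lesssim R^{-3}.
\]
So the right-hand side of \eqref{mult} differs from its expression in Section \ref{sec-euclid} by $O(R^{-1}e_\rho)$. The inequality \eqref{lagrange} still holds. We follow the proof of Proposition \ref{prop-morawetz}, with a larger $R_0$ if necessary, and we use Lemma \ref{lem-I-pert} instead of Corollary \ref{cor-I}. Since $R\lesssim K$ and $R^{-1}e_R\lesssim\Nc_R$, we obtain
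\[
c\,\Nc_R\leq\Re\jp{wf,Mv}+CK\Dc+CR^{-1}e_\rho .
\]
By \eqref{gain}, which only relies on Lemma \ref{lem-low}, the last term is $O(\ell(R)R^{-2}\Nc_R+\Dc)$. Hence there exists $j_0$, independent of $\e$, such that it can be absorbed for $j>j_0$. Then \eqref{block} holds for $j_0<j\leq J$, and the last two steps of Section \ref{sec-euclid} give
\begin{equation}\label{low-pert}
\int\big(1-\psi(2^{j_0}\la)\big)e_\rho\,d\la\lesssim\ell(T)+\kappa .
\end{equation}

\subsection{Intermediate and high frequencies}

We now assume that $|\la|\geq2^{-j_0-1}$, and we set
\[
\Nc=\int\frac{|\nabla v|^2+\la^2|v|^2}{\jp x^2},\qquad\Yc=\int_{|x|\geq2\rho}\frac{|\nabla v|^2}{\jp x^2},\qquad\Zc=\int\frac{|v|^2}{\jp x^3}.
\]

\begin{lemma}\label{lem-interior}
We have $\Nc\lesssim\Yc+\Zc+\Dc$. Moreover, for every $\eta>0$ there exists $C_\eta$ such that $\Zc\leq\eta\Nc+C_\eta\Dc$.
\end{lemma}

\begin{proof}
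$\bullet$ Let $m\geq0$ be smooth, equal to $0$ on $B(2\rho)$ and to $\jp x^{-2}$ outside $B(3\rho)$. The identity \eqref{mult} with $X=0$ and $q=m$ gives
\[
\la^2\int m|v|^2\lesssim\Yc+\Zc+\Dc .
\]
Next we recall that there exists $\la_1$ such that, for $|\la|\geq\la_1$ and $\phi\in H^2(\R^d)$ supported in $B(4\rho)$,
\begin{equation}\label{defect}
|\la|\nr\phi\lesssim\nr{(P-\la^2)\phi}+|\la|\nr{\sqrt a\,\phi}.
\end{equation}
Indeed, a normalized sequence which contradicts this estimate has a non-zero semiclassical defect measure. This measure is supported in $p^{-1}(1)\cap\{|x|\leq4\rho\}$ and is invariant by the Hamiltonian flow \cite[Chapter 5]{Zwo12}. It also vanishes over $\omega$, which contradicts \eqref{GC}.

We apply \eqref{defect} to $\chi v$, where $\chi\in C_0^\infty(B(4\rho))$ is equal to $1$ on $B(3\rho)$. This gives
\[
\la^2\nr v_{B(3\rho)}^2\lesssim\Yc+\Zc+\Dc
\]
for $|\la|\geq\la_1$, and the same bound is obvious for $|\la|\leq\la_1$. Finally, the Caccioppoli inequality gives $\nr{\nabla v}_{B(2\rho)}^2\lesssim\la^2\nr v_{B(3\rho)}^2+\Zc+\Dc$. This proves the first statement.

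\smallskip\noindent$\bullet$ Since $\Zc\leq\la^{-2}\Nc$, it is enough to prove the second statement for $|\la|\leq\eta^{-1/2}$. The contribution of $\{|x|\geq L\}$ to $\Zc$ is at most $\Nc/(L\la^2)$, hence at most $\eta\Nc/2$ if $L$ is large. We also take $L$ so large that $\int_{B(L)}a>0$. On $B(L)$ we conclude with Lemma \ref{lem-ucp}, applied with $b=a/\nr a_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-perturbed}]
Let $\Phi\in C^\infty(\R_+)$ be convex, equal to $0$ on $[0,\rho]$, with $\Phi''(r)=r^{-2}$ for $r\geq2\rho$. We use the multiplier $M$ given by $X=\nabla(\Phi(|x|))$ and $q=\frac12\divg X$. The field $X$ is bounded. Its Jacobian matrix is non-negative, and at least $c\jp x^{-2}$ for $|x|\geq2\rho$. Moreover $|\Delta q|\lesssim\jp x^{-3}$. By \eqref{mult} and \eqref{g-f},
\[
c\,\Yc\leq\Re\jp{wf,Mv}+C(\Ic+\Dc+\Zc).
\]
By the first statement of Lemma \ref{lem-interior} we can replace $\Yc$ by $\Nc$, with other constants. We estimate $\Zc$ by the second statement, and $\Ic$ by Lemma \ref{lem-I-pert} with $R=\max(\rho,2^{j_0+1})$. Choosing $\eta$ small, we obtain
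\[
c\,\Nc\leq\Re\jp{wf,Mv}+C(1+\kappa)\Dc .
\]
Since $e_\rho\lesssim\Nc$, Lemma \ref{lem-source} and \eqref{planch} give $\int\psi(2^{j_0}\la)e_\rho\,d\la\lesssim1+\kappa$. Together with \eqref{low-pert}, this proves \eqref{goal}.
\end{proof}

\section{Optimality}\label{sec-optimal}

In this section we prove Theorem \ref{th-optimal}. Here $P=-\Delta$, and the letters $v$, $f$, $F$ and $\delta$ denote new objects. We will construct functions $v\in H^2(\R^d)$ such that
\begin{equation}\label{quasi}
(-\Delta-\la^2-i\la a)v=\sqrt a\,h+f,
\end{equation}
with $h$ and $f$ small. Let $u$ be the solution of \eqref{wave} with $U_0=(v,-i\la v)$, and let $y=u-e^{-it\la}v$. Then $y$ has zero initial data and solves the damped wave equation with source $-e^{-it\la}(\sqrt a\,h+f)$. Its energy $E^y$ satisfies
\[
\frac d{dt}E^y+\nr{\sqrt a\,\partial_ty}^2\leq\nr h^2+2\nr f(E^y)^{1/2}.
\]
So for $\tau>0$ we have
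\begin{equation}\label{error}
\sup_{[0,\tau]}E^y+\int_0^\tau\nr{\sqrt a\,\partial_ty}^2dt\leq C\big(\tau\nr h^2+\tau^2\nr f^2\big).
\end{equation}
The point is that an error carried by the damping costs a factor $\tau$ instead of $\tau^2$.

Both examples depend on a frequency $\la\geq2\pi$, an amplitude $A\in(0,1]$, a thickness $\delta\in(0,\frac12]$ and a small parameter $\eta>0$. We set
\begin{equation}\label{param}
R=\frac1{A\delta^2},\qquad\tau=\frac{\eta R}\delta=\frac\eta{A\delta^3}.
\end{equation}
We fix $\alpha\in C_0^\infty((-2,2),[0,1])$ equal to $1$ on $[-1,1]$. Given $s_0\in\R$, the \emph{layers} are the intervals $\{s:|\la s-s_0-n\pi|\leq\delta\}$, $n\in\Z$. The number of layers in $(R,2R)$ is comparable to $\la R$. Using equal steps across them, we obtain a smooth staircase function $S:\R_+\to[0,1]$, equal to $1$ on $[0,R]$ and to $0$ on $[2R,\infty)$, locally constant outside the layers, and such that
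\begin{equation}\label{stairs}
|S'|\lesssim\frac1{R\delta},\qquad|S''|\lesssim\frac\la{R\delta^2}.
\end{equation}

\subsection{Periodic dampings}

We write $x=(x_1,x')$. For $k\geq2$ we choose $\chi_k\in C_0^\infty((0,1)^{d-1},[0,1])$, with pairwise disjoint supports, and $\phi_k\in C_0^\infty(\R^{d-1})$, normalized in $L^2$ and supported where $\chi_k=1$. We take $s_0=0$ and parameters $A$, $\delta$ and $\la\in2\pi\N$ which depend on $k$. Let $a_k$ be the $\Z^d$-periodic function defined for $x'\in[0,1]^{d-1}$ by
\[
a_k(x)=A\chi_k(x')\sum_{n\in\Z}\alpha\Big(\frac{\la x_1-n\pi}\delta\Big),
\]
and let $a=\sum_ka_k$. Below, the constants do not depend on $k$ or $\eta$ unless indicated.

We fix $k$ and set $v=S(|x_1|)\sin(\la x_1)\phi_k(x')$. Then $(-\Delta-\la^2)v=F+f$, where $f=-\Delta_{x'}v$ satisfies $\nr f^2\leq C_kR$, and $F$ contains the derivatives of $S$. The function $F$ is supported in the layers, where $|\sin(\la x_1)|\leq\delta$, and $a=A$ wherever $F\neq0$. By \eqref{stairs} we have $|F|\lesssim\la(R\delta)^{-1}|\phi_k|$. The layers, even when their width is doubled, occupy a length $O(R\delta)$ in $[-2R,2R]$. So \eqref{quasi} holds with $h=A^{-1/2}F-i\la\sqrt a\,v$, and
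\begin{equation}\label{h}
\nr h^2\lesssim\frac{\la^2}{AR\delta}+\la^2AR\delta^3=2\la^2\delta .
\end{equation}
We assume that $\la\geq C_{k,\eta}\tau$, with $C_{k,\eta}$ large enough. Then $\nr{U_0}_\Hc^2\lesssim\la^2R$, and \eqref{error} gives $E^y\lesssim\eta\la^2R$ on $[0,\tau]$.

There are at least $R$ cells $(n,0)+(0,1)^d$, $n\in\Z$, contained in $\{|x_1|\leq R\}$. On one of them, say $Q$, we therefore have $\int_0^\tau\nr{\partial_ty}_Q^2dt\lesssim\eta\tau\la^2$. Since $\nr v_Q^2=\frac12$, we can fix $\eta$ so small that
\[
\int_0^\tau\nr{\partial_tu}_Q^2dt\geq\frac{\tau\la^2}8 .
\]
By periodicity we can translate $Q$ into $B(\rho)$. Hence, for some $c>0$ independent of $k$,
\[
\Kc_\rho(\tau)\geq\frac c\delta .
\]

It remains to choose the parameters, with $\la$ large enough in each case.
\begin{itemize}
\item For $A=1$ and $\delta=1/k$ we have $0\leq a\leq1$ and $\Kc_\rho(\tau)\gtrsim\tau^{1/3}$, with $\tau=\eta k^3$.
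\item For $A=1/k$ and $\delta=2^{-k}$ the function $a$ is continuous, and $\Kc_\rho(\eta k8^k)\gtrsim2^k$. With Theorem \ref{th-main}, this gives \eqref{limsup} for $\beta=0$.
\item For $\beta<1$ we take $\delta=1/k$ and $A=c_k\la^{-\beta}$, with $c_k>0$ independent of $\la$ and so small that $\nr{a_k}_{\Cc^\beta}\leq2^{-k}$. Since $\tau$ is proportional to $\la^\beta$, the condition $\la\geq C_{k,\eta}\tau$ holds for $\la$ large. Then $a\in\Cc^\beta$ and $\Kc_\rho(\tau)\gtrsim k$.
\end{itemize}
This proves the second part of Theorem \ref{th-optimal}.

\subsection{Dampings which go to zero at infinity}

For larger $\beta$, diffraction spreads the previous beams too fast, so we use spherical waves and spherical layers. We need the classical estimate for the free equation \cite{AH76,MT12}: if $(\partial_t^2-\Delta)y=H$ on a time interval $I$ starting at $t_0$, and if $H$ is supported in $B(\rho')$, then
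\begin{equation}\label{free}
\int_IE_\rho^y(t)\,dt\leq C_{\rho,\rho'}\Big(E^y(t_0)+\int_I\nr{H(t)}^2dt\Big).
\end{equation}

For $k\geq1$ we choose even functions $\chi_k\in C^\infty(\mathbb S^{d-1},[0,1])$ with pairwise disjoint supports, and real, even, non-zero functions $\phi_k\in C^\infty(\mathbb S^{d-1})$ such that $\chi_k=1$ near the support of $\phi_k$. We construct $a=\sum_ka_k$ by induction. At step $k$, the constants may depend on $k$ and on the previous steps, but not on $\la$ or $\eta$.

We set $\beta_k=\beta$, or $\beta_k=k$ for the smooth example. For $\la$ large we take
\[
\delta=\la^{-k},\qquad A=c_k(\delta/\la)^{\beta_k},\qquad s_0=\frac{(d+1)\pi}4 .
\]
With $r=|x|$ and $\hat x=x/r$, we set
\[
a_k(x)=A\chi_k(\hat x)\sum_n\alpha\Big(\frac{\la r-s_0-n\pi}\delta\Big),
\]
where the sum runs over the layers which meet $[R,2R]$. We choose $c_k>0$, independent of $\la$, so that $\nr{a_k}_{\Cc^{\beta_k}}\leq2^{-k}$. The function $a_k$ is supported in $\{R-1\leq r\leq2R+1\}$. Since $R\to\infty$ as $\la\to\infty$, we can arrange for these shells to be disjoint and increasing with $k$. Then $a$ has the required regularity and goes to $0$ at infinity.

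We consider the solution of $(\Delta+\la^2)V=0$ given by
\[
V(x)=\la^{\frac{d-1}2}\int_{\mathbb S^{d-1}}e^{i\la x\cdot\xi}\phi_k(\xi)\,d\xi .
\]
By the stationary phase theorem we have $|V|+\la^{-1}|\nabla V|\lesssim r^{-\frac{d-1}2}$ everywhere and, for $\la r\geq1$,
\[
V(x)=2\Big(\frac{2\pi}r\Big)^{\frac{d-1}2}\Big(\phi_k(\hat x)\cos\big(\la r-\tfrac{(d-1)\pi}4\big)+O\big((\la r)^{-1}\big)\Big).
\]
In particular $\nr V_{B(1)}\gtrsim1$ for $\la$ large. Since $(\la R)^{-1}\leq\delta$, we also have $|V|\lesssim\delta r^{-\frac{d-1}2}$ on the layers of doubled width which meet $[R,2R]$. Where $r\geq1$ and $\chi_k(\hat x)\neq1$ there is no stationary point, so $V$ and $\nabla V$ are $O((\la r)^{-\infty})$.

Let $v=S(r)V$ and $F=(-\Delta-\la^2)v$. Then $\nr{U_0}_\Hc^2\lesssim\la^2R$. The function $F$ is supported in the layers, and $|F|\lesssim\la(R\delta)^{-1}r^{-\frac{d-1}2}$ by \eqref{stairs}. The equation \eqref{quasi} holds with
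\[
h=A^{-1/2}1_{\{\chi_k=1\}}F-i\la\sqrt{a_k}\,v,\qquad f=1_{\{\chi_k\neq1\}}F-i\la\sum_{j<k}a_jv .
\]
As in \eqref{h} we have $\nr h^2\lesssim\la^2\delta$. Since $R$ and $\delta^{-1}$ are powers of $\la$ up to constants, we also have $\nr f=O(\la^{-\infty})$. Thus, for $\eta$ fixed and $\la$ large, the left-hand side of \eqref{error} is $O(\eta\la^2R)$, and $\tau\geq R$.

We cut $[0,\tau]$ into $O(\tau/R)$ intervals of length at most $R/2$. By finite speed of propagation, the sources located in $\{r\geq R-1\}$ during one of these intervals do not influence $B(\rho)$ before its end. In $B(R-1)$ we have
\[
(\partial_t^2-\Delta)y=-a\partial_ty-e^{-it\la}f,
\]
and this right-hand side is supported in a ball which depends only on the previous steps. Applying \eqref{free} on each interval and summing, we obtain
\[
\int_0^\tau E_\rho^y(t)\,dt\lesssim\frac\tau R\,\eta\la^2R=\eta\tau\la^2 .
\]
The local energy of $e^{-it\la}v$ is at least $c\la^2$. So we can fix $\eta$, depending on $k$, so small that $\int_0^\tau E_\rho(t)\,dt\gtrsim\tau\la^2$ for all large $\la$. Hence
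\[
\Kc_\rho(\tau)\geq\frac{c_k'}\delta,\qquad\text{with}\quad\tau=C_k\,\delta^{-(3+\beta_k+\beta_k/k)},
\]
where $c_k'$ and $C_k$ are positive and independent of $\la$. These estimates do not depend on the later terms $a_j$, $j>k$. We now choose $\la$ so large that $\tau\geq k$ and
\[
\Kc_\rho(\tau)\geq k\,\tau^{\frac1{3+\beta_k+(\beta_k+1)/k}} .
\]
This completes step $k$. If $\beta_k=\beta$, we get \eqref{limsup} from this inequality and Theorem \ref{th-main}. If $\beta_k=k$, we see that $\Kc_\rho$ is unbounded. The proof of Theorem \ref{th-optimal} is complete.\qed

\end{document}
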